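\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bI}{\mathbf I}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Dirac operators with a point magnetic dipole]{Self-adjointness of Dirac operators with a point magnetic dipole and the hyperfine structure of hydrogenic ions}
\author{Claude}
\date{Autonomous unpublished manuscript}


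\begin{abstract}
We determine the deficiency indices of the Dirac Hamiltonian of an electron in the field of a point nucleus carrying a charge and a magnetic dipole moment. They are infinite for every charge and every nonzero moment, whether the dipole is fixed or is carried by a quantum spin $I$. We compute them in each angular momentum sector and describe the self-adjoint extensions there. We then show that the anomalous magnetic moment of the electron restores essential self-adjointness if and only if $I=1/2$ or $I$ is an integer. Finally, we derive the Fermi--Breit formula for the hyperfine splitting from the exact eigenvalues, under a generic non-resonance condition which we verify for hydrogen and almost all boundary conditions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: the model, the question, and summary of results}\label{S:I}

We study the self-adjointness of the Dirac operator on which the theory of hyperfine structure is based. In units $\hbar=c=1$, an electron in the field of an infinitely heavy point nucleus with a charge and a magnetic moment has the Hamiltonian
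\begin{equation}\label{E:H}
H=\alpha\cdot(-i\nabla-\mathbf A)+m\beta-\frac{\nu}{r}\,,\qquad
\mathbf A(x)=\mu\,\frac{\bI\times x}{r^3}\,,\qquad r=|x|\,.
\end{equation}
Here $\alpha_j,\beta$ are the Dirac matrices, $m$ and $\nu$ are real, and $\mu$ is real and nonzero. There are two versions of the model. For a \emph{nucleus with spin}, $\bI$ is the vector of spin matrices with spin $I\in\{\frac12,1,\frac32,\dots\}$, and $H$ acts in $L^2(\R^3;\C^4\otimes\C^{2I+1})$. For a \emph{fixed dipole}, $\bI=(0,0,1)$ and $H$ acts in $L^2(\R^3;\C^4)$. The physical values are $\nu=Z\alpha_f$ and $\mu=-g\alpha_f/(2m_p)$, where $\alpha_f$ is the fine structure constant, $g$ the nuclear $g$-factor and $m_p$ the proton mass. Since $\mathbf A$ is not locally square integrable, we define $H$ on smooth functions with compact support in $\R^3\setminus\{0\}$. The question is whether $H$ determines a unique dynamics and, if it does not, what has to be added.

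For $\mu=0$ the answer is classical: $H$ is essentially self-adjoint exactly when $|\nu|\le\sqrt3/2$ (see \cite{Th}). Magnetic and matrix potentials of size $1/r$ are also well understood (see \cite{ADV} and its references). Stronger singularities have been treated when they contain a dominant invertible term with suitable anticommutation properties. One example is a Lorentz scalar potential \cite{KY,NNO}. Another is the Pauli term in
\begin{equation}\label{E:Ha}
H_a=H+a\beta\,(i\alpha\cdot\mathbf E-\sigma\cdot\mathbf B)\,,\qquad
\mathbf E=-\frac{\nu x}{r^3}\,,\quad \mathbf B=\operatorname{curl}\mathbf A\,,
\end{equation}
where $a\in\R$ measures the anomalous magnetic moment of the electron. Behncke \cite{Be} and Gesztesy, Simon and Thaller \cite{GST} proved that, for $\mu=0$ and $a\ne0$, the operator $H_a$ is essentially self-adjoint for every nuclear charge. For later work on this model see \cite{KS,KTT,KKLT}.

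The nuclear dipole lies outside these results. The term $\alpha\cdot\mathbf A$ has size $r^{-2}$, so it is not even form bounded relative to the kinetic energy. It is also degenerate: it vanishes on the axis of a fixed dipole, and it has a kernel at every point for a nucleus with spin. Since Fermi \cite{Fe} and Breit \cite{Br}, it has mostly been handled by formal perturbation theory (see \cite{EGS}). Radial equations with magnetic moment interactions were studied in the search for tightly bound resonances \cite{BK,GRMG}. The question of why the attractive hyperfine force does not collapse hydrogen was taken up recently by Baym and Farrar \cite{BF}, who use a variational argument, and by Miller \cite{Mi}, who uses the size of the proton. Amour and Faupin \cite{AF} proved the existence of a hyperfine splitting in a nonrelativistic model with ultraviolet cutoff. We have found no determination of the deficiency indices of \eqref{E:H} or \eqref{E:Ha} for any $\mu\neq0$.

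Section~\ref{S:G} contains our general tool, Theorem~\ref{T:G}. Near the origin, the angular part of $H$ acts as a large mass on all but finitely many channels of a given angular momentum. We control the massive part by a weighted estimate of Combes--Thomas type \cite{CT}. The technique of combining such weights with an anticommuting potential in order to prove essential self-adjointness is that of Nenciu, Nenciu and Obermeyer \cite{NNO}. Here it is applied on the complement of the remaining channels and then iterated. This shows that each remaining channel has a boundary value at the origin.

In Sections~\ref{S:spin} and \ref{S:fix} we count these channels. For a nucleus with spin, the part of $H$ with total angular momentum $F$ and a given magnetic quantum number is essentially self-adjoint if $F<I+\frac12$, and has deficiency indices $(2,2)$ otherwise (Theorem~\ref{T:spin}). For a fixed dipole, where the variables do not separate, the part with axial angular momentum $j$ is essentially self-adjoint if $\mu j<0$, and has indices $(2,2)$ if $\mu j>0$ (Theorem~\ref{T:fix}). Both results hold for all $\nu$. Thus an arbitrarily weak dipole destroys essential self-adjointness in infinitely many sectors, while in all the others it removes the restriction on the nuclear charge.

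Section~\ref{S:anom} is devoted to $H_a$. We prove in Theorem~\ref{T:anom} that, for $a\neq0$ and any charge, $H_a$ is essentially self-adjoint if and only if $I=\frac12$ or $I$ is an integer. The theorem of \cite{Be,GST} therefore extends to hydrogen and deuterium with their magnetic moments. It fails for ${}^7\mathrm{Li}^{2+}$ and ${}^{209}\mathrm{Bi}^{82+}$, whose nuclear spins are $\frac32$ and $\frac92$.

In Section~\ref{S:FB} we return to $a=0$ and let $\mu\to0$. Under a non-resonance condition, Theorem~\ref{T:FB} shows that the hyperfine components of the ground state obey the Fermi--Breit formula, and that no further eigenvalue appears deep in the gap in their sectors. The condition holds for all but countably many $\nu\in(0,\sqrt3/2)$ and almost all boundary conditions. For $I=\frac12$ there is no exceptional $\nu$ in $(0,\frac25]$, a range which covers $Z\le54$. The closest earlier results concern the limit $a\to0$ with $\mu=0$, see Kalf and Schmidt \cite{KS} and Schmidt \cite{Sc}. Section~\ref{S:C} collects some remarks and the questions we leave open.

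\section{Dipole singularities: general theory}\label{S:G}

Write $\C^4=\C^2\otimes\C^2$, with Pauli matrices $\rho_j$ and $\sigma_j$ acting in the two factors, so that $\alpha=\rho_1\sigma$ and $\beta=\rho_3$. With $\omega=x/r$ and $L=-ix\times\nabla$, put
\[
\sigma_r=\sigma\cdot\omega,\quad I_r=\bI\cdot\omega,\quad \Gamma=\rho_1\sigma_r,\quad
k=1+\sigma\cdot L,\quad T=\sigma\cdot\bI-\sigma_rI_r\,.
\]
These are self-adjoint operators on spinors over $S^2$. The operator $k$ has domain $H^1(S^2)$ and spectrum $\mathbb Z\setminus\{0\}$. Both $k$ and $T$ anticommute with $\sigma_r$, and hence with $\Gamma$.

We identify $\psi$ with the function $u(r)=r\psi(r\,\cdot)$. Then $-i\sigma\cdot\nabla$ becomes $-i\sigma_r(\partial_r-k/r)$, see \cite[Section 4.6]{Th}. Since $\sigma\cdot(\bI\times\omega)=i\sigma_rT$, we obtain
\begin{equation}\label{E:polar}
H=-i\Gamma\Big(\partial_r-\frac{K_t}{r}\Big)+m\beta-\frac\nu r\,,\qquad K_t=k-tT\,,\qquad t=\frac\mu r\,.
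\end{equation}

For a nucleus with spin, a \emph{sector} $\cE$ is a joint eigenspace in $L^2(S^2)$ of $\mathbf F^2$ and $F_3$, where $\mathbf F=L+\frac12\sigma+\bI$. For a fixed dipole it is an eigenspace of $L_3+\frac12\sigma_3$. The closure of $H$ is the orthogonal sum of the closures of its parts $H_\cE$ in $L^2((0,\infty);\cE)$, so the deficiency indices add. The domain of $H_\cE^*$ consists of those $u\in L^2((0,\infty);\cE)$ for which $Hu\in L^2$ in the sense of distributions on $\R^3\setminus\{0\}$. By ellipticity such $u$ are in $H^1_{\rm loc}$ away from the origin. We write $|\cdot|$ for the norm of $\cE$ and $\|\cdot\|$ for that of $L^2((0,\infty);\cE)$. Scalar products are antilinear in the first entry. Throughout, $\chi$ is a fixed smooth function with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

\begin{definition}\label{D:ch}
Let $n\ge0$. The sector $\cE$ has $n$ pairs of open channels if, for all $t$ with the sign of $\mu$ and $|t|$ large, there are orthonormal vectors $e_\ell(t)\in\cE$, $\ell=\pm1,\dots,\pm n$, smooth in $(t,\omega)$, with $\Gamma e_\ell=(\sgn\ell)e_\ell$, such that the following holds with $C$ independent of $t$.
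\begin{itemize}
\item[a.] The vectors $K_te_\ell$ and $\partial_te_\ell$ are orthogonal to all $e_{\ell'}$, and $|K_te_\ell|+|t\partial_te_\ell|\le C$.
\item[b.] If $v\in\cE\cap\Dom(k)$ is orthogonal to all $e_\ell(t)$, then
\[
|t|^{1/2}|v|+|tTv|\le C|K_tv|\,.
\]
\end{itemize}
\end{definition}

Assume from now on that $\cE$ has this property. For $u\in\Dom(H_\cE^*)$ and small $r$ define, with $t=\mu/r$,
\begin{equation}\label{E:dw}
d_\ell(r)=|t|^{i\nu\sgn\ell}\langle e_\ell(t),u(r)\rangle\,,\qquad
w=u-\sum_\ell\langle e_\ell,u\rangle e_\ell\,.
\end{equation}
We collect the $d_\ell$ with $\pm\ell>0$ into vectors $d_\pm\in\C^n$, and put $d=(d_+,d_-)$.

Two reductions are available. The mass term is bounded, so it affects neither domains nor deficiency indices. When $m=0$, the dilation $u\mapsto\lambda^{1/2}u(\lambda\,\cdot)$ turns $H$ into a positive multiple of the operator with $\mu/\lambda$ in place of $\mu$, and it respects \eqref{E:dw}. In the rest of this section we therefore carry out the proofs for $m=0$ and $|\mu|$ large. The constants $C$ may depend on $\cE$ and $\nu$, but not on $|\mu|$.

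With $f=i\Gamma H^*_\cE u$, formula \eqref{E:polar} reads $u'=r^{-1}(K_t+i\nu\Gamma)u+f$. Differentiating \eqref{E:dw} and using Definition~\ref{D:ch}.a, we find on $(0,2)$
\begin{equation}\label{E:d}
\big|d_\ell'-|t|^{i\nu\sgn\ell}\langle e_\ell,f\rangle\big|
=\frac1r\,\big|\langle K_te_\ell-t\partial_te_\ell,w\rangle\big|\le\frac{C|w|}{r}\,,
\end{equation}
and consequently
\begin{equation}\label{E:w}
\big|w'-r^{-1}K_tw\big|\le C\big(|f|+r^{-1}|u|\big)\,.
\end{equation}

\begin{lemma}[Weighted estimate]\label{L:W}
For $|\mu|$ large, $0\le\kappa\le1$ and $u\in\Dom(H^*_\cE)$,
\[
|\mu|^{1/2}\,\|r^{\kappa-3/2}w\|_{L^2(0,1)}\le C\big(\|f\|+\|r^{\kappa-1}u\|_{L^2(0,2)}\big)\,.
\]
\end{lemma}

\begin{proof}
Let $\phi(r)=r^\kappa\chi(r/\varepsilon)(1-\chi(r))$ and $z=\phi w$. The $r$-derivative of $r^{-1}K_t$ is $r^{-2}(tT-K_t)$. An integration by parts, which extends by density from test functions to compactly supported $H^1$ functions, gives
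\[
\|z'-r^{-1}K_tz\|^2=\|z'\|^2+\|r^{-1}K_tz\|^2+\int_0^2 r^{-2}\langle z,(tT-K_t)z\rangle\,dr\,.
\]
By Definition~\ref{D:ch}.b we have $|\langle z,(tT-K_t)z\rangle|\le C|t|^{-1/2}|K_tz|^2$, and $|t|\ge|\mu|/2$ on the support of $z$. For $|\mu|$ large it follows that
\[
\|z'-r^{-1}K_tz\|^2\ge\tfrac12\|r^{-1}K_tz\|^2\ge C^{-1}|\mu|\,\|r^{-3/2}z\|^2\,.
\]
On the other hand, $|\phi'|\le Cr^{\kappa-1}$ uniformly in $\varepsilon$, so \eqref{E:w} yields $|z'-r^{-1}K_tz|\le C(|f|+r^{\kappa-1}|u|)$. Now let $\varepsilon\to0$ and use Fatou's lemma.
\end{proof}

Write $\|u\|_H=\|u\|+\|H_\cE^*u\|$ for the graph norm.

\begin{lemma}\label{L:B}
For $|\mu|$ large and $u\in\Dom(H_\cE^*)$,
\begin{equation}\label{E:B1}
\|r^{-1/4}u\|\le C\|u\|_H\,,\qquad \|r^{-3/4}w\|_{L^2(0,1)}\le C|\mu|^{-1/2}\|u\|_H\,.
\end{equation}
The limits $b_\pm u=\lim_{r\to0}d_\pm(r)$ exist and are continuous in the graph norm. For $u,v\in\Dom(H_\cE^*)$,
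\begin{equation}\label{E:Green}
\int_0^\infty\!\big(\langle H_\cE^*u,v\rangle-\langle u,H_\cE^*v\rangle\big)dr
=-i\big(\langle b_+u,b_+v\rangle-\langle b_-u,b_-v\rangle\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{L:W} with $\kappa=1$ bounds $r^{-1/2}w$ in $L^2(0,1)$ by $C\|u\|_H$. By \eqref{E:d} the same bound holds for $r^{1/2}d'$. The Cauchy--Schwarz inequality then gives $|d(r)|\le C(1+|\ln r|^{1/2})\|u\|_H$ on $(0,1)$. This proves the first inequality in \eqref{E:B1}, and the second follows from Lemma~\ref{L:W} with $\kappa=\frac34$. In particular,
\begin{equation}\label{E:L1}
\int_0^r\frac{|w(y)|}{y}\,dy\le C|\mu|^{-1/2}r^{1/4}\|u\|_H\,,\qquad r\le1\,.
\end{equation}
Hence $\|d'\|_{L^1(0,1)}\le C\|u\|_H$, which proves the claims about $b_\pm$.

The integrand in \eqref{E:Green} is the derivative of $i\langle u,\Gamma v\rangle$. This function is integrable, so it tends to zero along a sequence $r\to\infty$. Near the origin,
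\[
\langle u,\Gamma v\rangle=\langle d^u_+,d^v_+\rangle-\langle d^u_-,d^v_-\rangle+\langle w^u,\Gamma w^v\rangle\,.
\]
The last term tends to zero along a sequence $r\to0$, because $|w^u||w^v|/r$ is integrable.
\end{proof}

We are ready to count the extensions.

\begin{theorem}\label{T:G}
Let $m,\nu\in\R$ and $\mu\ne0$, and assume that $\cE$ has $n$ pairs of open channels. Then $H_\cE$ has deficiency indices $(n,n)$. The domain of its closure is given by $b_+u=b_-u=0$. Its self-adjoint extensions are the restrictions of $H_\cE^*$ defined by
\begin{equation}\label{E:BC}
b_-u=Ub_+u\,,\qquad U\in\mathrm U(n)\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $b=(b_+,b_-)$. By \eqref{E:Green}, $\ker b\subset\Dom(H_\cE^{**})$. The opposite inclusion holds because $b$ is continuous and vanishes on test functions. So the sum of the deficiency indices equals the rank of $b$, which is at most $2n$.

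For the lower bound, let $\xi\in\C^n$ be a unit vector. Put $v=|t|^{-i\nu}\sum_{\ell>0}\xi_\ell e_\ell(t)$ for $r<1$ and $v=0$ otherwise, so that $\|v\|=1$. Suppose that $v=(\overline{H}_\cE+2i)u$. Since $\overline H_\cE$ is symmetric, $\|u\|\le\frac12$ and $\|u\|_H\le\frac32$. Now $f=i\Gamma v+2\Gamma u$, and \eqref{E:d} becomes
\[
|d_+'-2d_+-i\xi|\le C|w|/r\quad\text{on }(0,1)\,,\qquad d_+(0)=0\,.
\]
By \eqref{E:L1}, $d_+(r)=\frac i2(e^{2r}-1)\xi+O(|\mu|^{-1/2})$ uniformly on $(0,1)$. As $\frac12(e^{2r}-1)\ge r$, we get $\|u\|\ge3^{-1/2}-C|\mu|^{-1/2}$. For large $|\mu|$ this contradicts $\|u\|\le\frac12$.

The range of $\overline H_\cE+2i$ thus meets an $n$-dimensional space only in $0$, so its codimension is at least $n$. The same argument with $\ell<0$ applies to $\overline H_\cE-2i$. Both indices therefore equal $n$, and $b$ is onto. By \eqref{E:Green}, the self-adjoint extensions correspond to the $n$-dimensional subspaces of $\C^n\oplus\C^n$ on which $|b_+|=|b_-|$. These are the graphs \eqref{E:BC}.
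\end{proof}

\section{Deficiency indices: nuclei with spin}\label{S:spin}

Let $\cE_F$ be a sector with $\mathbf F^2=F(F+1)$, where $F\ge0$ and $F\in I+\frac12+\mathbb Z$. The value of $F_3$ plays no role. Denote by $\cE^M\subset\cE_F$ the eigenspace of $\frac12\sigma_r+I_r$ with eigenvalue $M$, and let $\tau_j$ be a further set of Pauli matrices.

\begin{lemma}\label{L:hel}
The space $\cE_F$ is the orthogonal sum of the $\cE^M$ with $M\in F+\mathbb Z$ and $|M|\le\min\{F,I+\frac12\}$. Moreover:
\begin{itemize}
\item[i.] If $|M|<I+\frac12$, then $\cE^M=\C^2\otimes\C^2$, with the $\rho_j$ acting in the first factor and the $\tau_j$ in the second, and
\[
\sigma_r=\tau_3\,,\quad 2I_r=2M-\tau_3\,,\quad T=c_M\tau_1\,,\quad c_M=\sqrt{(I+\tfrac12)^2-M^2}\ge1\,.
\]
\item[ii.] If $M=\pm(I+\frac12)$, then $\cE^M=\C^2$ carries the $\rho_j$, and $\sigma_r=\pm1$, $I_r=\pm I$, $T=0$.
\item[iii.] The operator $k+T$ commutes with $I_r$ and maps $\cE^M$ into $\cE^{M-1}\oplus\cE^{M+1}$.
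\end{itemize}
\end{lemma}

\begin{proof}
We use the helicity representation \cite{JW}. Let $\pi$ be the representation of $\mathrm{SU}(2)$ on $\C^4\otimes\C^{2I+1}$ generated by $\frac12\sigma+\bI$. To a vector $v$ of weight $M$, $|M|\le F$, associate the function whose value at $R(0,0,1)$ is $\overline{D^F_{F_3M}(R)}\,\pi(R)v$, where $D^F$ is the Wigner matrix. By the Peter--Weyl theorem, this is a multiple of a unitary map from the sum of these weight spaces onto $\cE_F$. It turns $\sigma_r$, $I_r$ and $T$ into their values at the north pole, namely $\sigma_3$, $I_3$ and $\sigma_1I_1+\sigma_2I_2$. The standard matrix elements of $I_1\pm iI_2$ now give i and ii.

Next, $[k,I_r]=i\sigma\cdot(\bI\times\omega)=-\sigma_rT$, while $[T,I_r]=-\frac12[T,\sigma_r]=\sigma_rT$. So $k+T$ preserves $I_r$ and reverses $\sigma_r$, which proves iii.
\end{proof}

\begin{theorem}\label{T:spin}
For a nucleus with spin $I$ and all $m,\nu\in\R$, $\mu\neq0$, the deficiency indices of $H_{\cE_F}$ are
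\[
(0,0)\quad\text{if } F<I+\tfrac12\,,\qquad\qquad (2,2)\quad\text{if } F\ge I+\tfrac12\,.
\]
In particular, both deficiency indices of $H$ are infinite.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:hel}, the kernel of $T$ in $\cE_F$ is trivial if $F<I+\frac12$. Otherwise it equals $\cE^{I+1/2}\oplus\cE^{-I-1/2}$, where $\Gamma$ has the eigenvalues $\pm1$, each twice. Let the $e_\ell$ form an orthonormal eigenbasis of $\Gamma$ in $\ker T$, independent of $t$.

The vector $K_te_\ell=(k+T)e_\ell$ is independent of $t$, and it is orthogonal to $\ker T$ by Lemma~\ref{L:hel}.iii. For $v\perp\ker T$ we have $|Tv|\ge|v|$. Also $|K_tv|\ge|tTv|-C|v|$, since $\cE_F$ is finite dimensional. Both parts of Definition~\ref{D:ch} follow, and Theorem~\ref{T:G} applies.
\end{proof}

\section{Deficiency indices: fixed dipoles}\label{S:fix}

Now let $\bI=(0,0,1)$, and let $\cE_j$ be the sector with $L_3+\frac12\sigma_3=j\in\mathbb Z+\frac12$. It is infinite dimensional, and its open channels will shrink to the poles as $r\to0$.

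\begin{theorem}\label{T:fix}
For a fixed dipole and all $m,\nu\in\R$, $\mu\ne0$, the deficiency indices of $H_{\cE_j}$ are
\[
(0,0)\quad\text{if } \mu j<0\,,\qquad\qquad (2,2)\quad\text{if } \mu j>0\,.
\]
In particular, both deficiency indices of $H$ are infinite.
\end{theorem}

A rotation by $\pi$ about the $x_1$-axis reverses both $\mu$ and $j$, so we may assume that $\mu>0$. We suppress the factor on which the $\rho_j$ act, and write the elements of $\cE_j$ in spherical coordinates as
\[
\frac{e^{ij\varphi}}{\sqrt{2\pi\sin\theta}}\left[
f_+(\theta)\begin{pmatrix}e^{-i\varphi/2}\cos\frac\theta2\\ e^{i\varphi/2}\sin\frac\theta2\end{pmatrix}
+f_-(\theta)\begin{pmatrix}-e^{-i\varphi/2}\sin\frac\theta2\\ e^{i\varphi/2}\cos\frac\theta2\end{pmatrix}\right].
\]
On the pairs $(f_+,f_-)\in L^2(0,\pi)^2$ one has $\sigma_r=\tau_3$, $T=-\tau_1\sin\theta$, and
\[
K_t=\begin{pmatrix}0&-\partial_\theta-W\\ \partial_\theta-W&0\end{pmatrix},\qquad
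W=\frac{j}{\sin\theta}-t\sin\theta\,.
\]
Pairs in $C_0^\infty(0,\pi)^2$ are dense in $\cE_j\cap\Dom(k)$, because points have zero capacity in $H^1(S^2)$. In this section $\|\cdot\|$ denotes the norm of $L^2(0,\pi)$.

For $j>0$, the equation $(\partial_\theta-W)\phi=0$ has the solution
\[
\phi(\theta)=\tan^j(\theta/2)\,e^{t\cos\theta}\,,
\]
a local zero mode of Aharonov--Casher type \cite{AC}. Choose a smooth $\eta$ with $0\le\eta\le1$, equal to $1$ on $[0,\frac\pi3]$ and supported in $[0,\frac\pi2)$. Put $e=\eta\phi/\|\eta\phi\|$. Comparison with the interval $(0,\frac\pi6)$ shows that
\begin{equation}\label{E:tail}
\|\phi\|_{L^2(\pi/3,\pi/2)}\le C\exp(-t/4)\,\|\phi\|_{L^2(0,\pi/3)}\,.
\end{equation}

\begin{lemma}\label{L:gap}
Let $j>0$. For large $t$ and $f\in C_0^\infty(0,\pi)$,
\[
t\,\dist(f,\C e)^2\le C\|(\partial_\theta-W)f\|^2+C\|f\|^2\,.
\]
\end{lemma}

\begin{proof}
Note that $W'=-\cos\theta\,(t+j/\sin^2\theta)$. On $(0,\frac\pi3)$ we thus have $(-\ln\phi^2)''=-2W'\ge t$. By the Brascamp--Lieb inequality \cite{BL}, a weight $\exp(-V)$ on an interval with $V''\ge t$ satisfies the Poincar\'e inequality with constant $1/t$. Applied to $f/\phi$, this gives
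\begin{equation}\label{E:g1}
t\,\|f-c\phi\|^2_{L^2(0,\pi/3)}\le\|(\partial_\theta-W)f\|^2\,,
\end{equation}
where $c\phi$ is the orthogonal projection of $f$ onto $\C\phi$ in $L^2(0,\frac\pi3)$.

For large $t$ we have $W^2+W'\ge t/2$ on $[\frac\pi6,\pi)$. Indeed, $W^2+W'\ge t^2/4-Ct$ on $[\frac\pi6,\frac{2\pi}3]$, and $W'\ge t/2$ on $[\frac{2\pi}3,\pi)$. Put $g=\chi(6\theta/\pi)f$. Since $\|(\partial_\theta-W)g\|^2=\|g'\|^2+\int(W^2+W')|g|^2$, we obtain
\begin{equation}\label{E:g2}
t\,\|f\|^2_{L^2(\pi/3,\pi)}\le C\|(\partial_\theta-W)f\|^2+C\|f\|^2\,.
\end{equation}
Finally, \eqref{E:tail} gives $\|c\eta\phi\|_{L^2(\pi/3,\pi)}\le C\exp(-t/4)\|f\|$. Together with \eqref{E:g1} and \eqref{E:g2}, this bounds $t\|f-c\eta\phi\|^2$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fix}]
Squaring $K_t$ gives
\[
K_t^2=k^2+t^2\sin^2\theta-t(2j+\tau_3\cos\theta)\,,
\]
so that $|tTv|^2\le|K_tv|^2+(2|j|+1)t|v|^2$. To verify Definition~\ref{D:ch}.b it is therefore enough to prove $t|v|^2\le C|K_tv|^2$.

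If $j<0$, then $-W\ge2\sqrt{|j|t}\ge\sqrt{2t}$. Hence $\re\langle f,(\pm\partial_\theta-W)f\rangle\ge\sqrt{2t}\,\|f\|^2$, and $|K_tv|\ge\sqrt{2t}\,|v|$ for all $v\in\cE_j\cap\Dom(k)$. Thus $n=0$.

Let $j>0$. As the $e_\ell$ we take the products of the two normalized eigenvectors of $\rho_1$ with the pairs $(e,0)$ and $(0,e(\pi-\cdot))$. They are smooth on the sphere. For instance, $(e,0)$ is a multiple of $\eta\exp(t\cos\theta)\,\zeta^{j-1/2}(1,\zeta)^T$, where $\zeta=e^{i\varphi}\tan\frac\theta2$.

The vector $K_t(e,0)=(0,\eta'\phi)/\|\eta\phi\|$ is bounded by \eqref{E:tail}. It is orthogonal to both pairs, because it is supported in $\theta<\frac\pi2$. Next, $\partial_te$ is the component of $(\cos\theta-1)e$ orthogonal to $e$. The substitution $\theta=t^{-1/2}y$ shows that $\|(1-\cos\theta)e\|\le C/t$. The reflection $\theta\mapsto\pi-\theta$ exchanges $\partial_\theta-W$ and $-\partial_\theta-W$, so the same statements hold for the second pair. This proves part a of Definition~\ref{D:ch}.

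Lemma~\ref{L:gap} and its reflected version extend by density to $\cE_j\cap\Dom(k)$. For $v$ orthogonal to all $e_\ell$ they give $t|v|^2\le C|K_tv|^2+C|v|^2$, and the last term is absorbed for large $t$. Thus $n=2$. In both cases Theorem~\ref{T:G} completes the proof.
\end{proof}

\section{Essential self-adjointness: the anomalous magnetic moment}\label{S:anom}

We return to nuclei with spin and consider the operator \eqref{E:Ha}, on the same domain as $H$.

\begin{theorem}\label{T:anom}
Let $m,\nu\in\R$, $\mu\neq0$ and $a\ne0$.
\begin{itemize}
\item[i.] If $I=\frac12$ or $I\in\{1,2,3,\dots\}$, then $H_a$ is essentially self-adjoint.
\item[ii.] If $I\in\{\frac32,\frac52,\dots\}$, then $H_a$ has deficiency indices $(2,2)$ in every sector.
\end{itemize}
\end{theorem}

The sectors are finite dimensional, so we can count solutions of ordinary differential equations. Since $\sigma\cdot\mathbf B=\mu r^{-3}(2\sigma_rI_r-T)$, the equation $H_au=zu$ reads $u'=\cM u+i\Gamma(z-m\beta)u$, where
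\begin{equation}\label{E:M}
\cM(r)=\frac{a\mu\,\rho_2N}{r^3}+\frac{a\nu\rho_3-\mu T}{r^2}+\frac{k+i\nu\Gamma}{r}\,,\qquad N=2I_r-\sigma_rT\,.
\end{equation}
By Lemma~\ref{L:hel}, $N=\pm2I$ on $\cE^{\pm(I+1/2)}$. On the other $\cE^M$ we have $N=2M-\tau_3(1+c_M\tau_1)$, with eigenvalues
\begin{equation}\label{E:eig}
2M\pm i\sqrt{c_M^2-1}\,.
\end{equation}
So $\rho_2N$ has eigenvalues on the imaginary axis only on $\cE^0$. It anticommutes with $\rho_3$, and hence its spectrum, counted with multiplicity, is symmetric about $0$.

Consider a sector, or a subspace of a sector invariant under $\cM$, $\Gamma$ and $\beta$, and let $D$ be its dimension. Since $\Gamma$ anticommutes with $\beta$, its two eigenspaces have dimension $D/2$. On $(1,\infty)$ our operator is a bounded perturbation of $-i\Gamma\partial_r$, whose deficiency indices there are $(D/2,D/2)$. The decomposition formula for deficiency indices \cite[Section 4]{We} therefore gives
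\begin{equation}\label{E:count}
n_\pm=D_\pm-D/2\,,
\end{equation}
where $D_\pm$ is the dimension of the space of solutions with $z=\pm i$ that are square integrable near $0$.

We also recall the inertia theorem \cite{OS}. If a matrix $B$ has no eigenvalue on the imaginary axis, there is a Hermitian $G$ with $GB+B^*G\ge2$. The number of negative eigenvalues of $G$ equals the number of eigenvalues of $B$ in the left half-plane.

\begin{lemma}\label{L:Ly}
Let $y'=\cN(r)y$ on $(0,r_0]$, and let $G$ be a constant Hermitian matrix with $G\cN+\cN^*G\ge r^{-2}$. If $\langle y(r_0),Gy(r_0)\rangle<0$, then $|y(r)|\ge c\exp(c/r)$ for some $c>0$.
\end{lemma}

\begin{proof}
The function $Q=-\langle y,Gy\rangle$ satisfies $-Q'\ge r^{-2}|y|^2\ge r^{-2}Q/\|G\|$. Integrate from $r$ to $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:anom}]
i. If $I$ is an integer, then $M=0$ does not occur. Take $G$ associated with $B=a\mu\rho_2N$. It has $D/2$ negative eigenvalues, and Lemma~\ref{L:Ly} applies for small $r_0$. The square integrable solutions thus meet a space of dimension $D/2$ only in $0$. Hence $D_\pm\le D/2$, and $n_\pm=0$ by \eqref{E:count}.

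If $I=\frac12$, then $N=-\sigma_r(1+T)$ is nilpotent on $\cE^0$, and we first rescale. Write
\[
u=y_1+r\,\sigma_ry_2+r^{1/2}y_3\,,
\]
where $y_1,y_2$ lie in the eigenspace $T=-1$ and $y_3\in\cE^1\oplus\cE^{-1}$. (For $F=0$ there is no $y_3$.) By \eqref{E:M} and Lemma~\ref{L:hel}.iii,
\begin{align*}
\begin{pmatrix}y_1\\y_2\end{pmatrix}'&=\frac{B_1}{r^2}\begin{pmatrix}y_1\\y_2\end{pmatrix}+O(r^{-3/2})\,y\,,
&B_1&=\begin{pmatrix}a\nu\rho_3+\mu&-2a\mu\rho_2\\ i\nu\rho_1&a\nu\rho_3-\mu\end{pmatrix},\\
y_3'&=\frac{B_2+O(r)}{r^3}\,y_3+O(r^{-3/2})\,y\,,&B_2&=a\mu\rho_2\sigma_r\,.
\end{align*}
Both matrices are traceless. In $B_1^2$ the terms $\pm2a\mu\nu\rho_3$ cancel, and we find
\[
B_1^2=\mu^2+a^2\nu^2>0\,,\qquad B_2^2=a^2\mu^2>0\,.
\]
Let $G=G_1\oplus G_2$, with $G_j$ associated with $B_j$. Then $G$ has $D/2$ negative eigenvalues, and Lemma~\ref{L:Ly} applies to $y$ for small $r_0$. Since $|u|\ge r|y|$ for $r\le1$, we conclude as before.

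ii. The parity $(\Pi v)(\omega)=\beta v(-\omega)$ commutes with $\cM$, $\Gamma$ and $\beta$. It preserves $\cE^0$ and anticommutes with $\rho_1$, so each of its two eigenspaces meets $\cE^0$ in a plane. We work in one eigenspace, of dimension $D$, and show that $D_\pm=D/2+1$. By \eqref{E:count} this proves the claim.

Now $c_0=I+\frac12>1$. By \eqref{E:eig}, $\rho_2N$ has two simple, nonzero imaginary eigenvalues, and $D/2-1$ eigenvalues in each open half-plane. The matrix $r^3\cM(r)$ is a polynomial in $r$. As $\Gamma\cM\Gamma=-\cM^*$, its spectrum is symmetric about the imaginary axis, so the two simple eigenvalues remain imaginary for small $r$. Analytic perturbation theory \cite[Chapter II]{Ka} provides a matrix $S(r)$, analytic and invertible near $r=0$, with
\[
S^{-1}\,r^3\cM\,S=B_+(r)\oplus B_0(r)\oplus B_-(r)\,.
\]
Here $B_0$ is diagonal and imaginary and, in a suitable basis, $\pm(B_\pm+B_\pm^*)\ge c>0$.

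The function $y=S^{-1}u$ solves $y'=r^{-3}(B_+\oplus B_0\oplus B_-)y+Ry$ with $R$ bounded. Split $y=(y_1,y_2)$, where $y_2$ belongs to the block $B_-$. The propagator $\Phi_1(r,x)$ of $r^{-3}(B_+\oplus B_0)$ is a contraction for $r\le x$. The propagator $\Phi_2(r,x)$ of $r^{-3}B_-$ is a contraction for $r\ge x$. For small $r_0$ and every $\xi\in\C^{D/2+1}$, the equations
\begin{align*}
y_1(r)&=\Phi_1(r,r_0)\xi-\int_r^{r_0}\Phi_1(r,x)(Ry)_1(x)\,dx\,,\\
y_2(r)&=\int_0^r\Phi_2(r,x)(Ry)_2(x)\,dx
\end{align*}
therefore have a bounded solution on $(0,r_0]$, by the contraction principle. Thus $D_\pm\ge D/2+1$.

Conversely, $Q=|y_2|^2-|y_1|^2$ satisfies $-Q'\ge cr^{-3}|y_2|^2-C|y|^2$. For small $r_0$ this is at least $\frac c2r^{-3}Q$ as long as $Q>0$. So every nonzero solution with $y_1(r_0)=0$ grows exponentially as $r\to0$, and $D_\pm\le D/2+1$.
\end{proof}

\section{Hyperfine splitting: the Fermi--Breit formula}\label{S:FB}

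In this section $a=0$, the nucleus has spin $I$, and
\[
m>0\,,\qquad 0<\nu<\tfrac{\sqrt3}2\,,\qquad s=\sqrt{1-\nu^2}>\tfrac12\,.
\]
We fix the sign $\varsigma$ of $\mu$ and a sector $\cE_F$ with $F=I\pm\frac12$. Let $H_0$ be the part in this sector of \eqref{E:H} with $\mu=0$. It is essentially self-adjoint, and its only spectrum in $(-m,E_*)$, $E_*=m\sqrt{(1+s)/2}$, is the simple eigenvalue $ms$, see \cite[Section 7.4]{Th}. The normalized eigenfunction is
\begin{equation}\label{E:u0}
u_0=c_0^*\,r^se^{-m\nu r}\,\xi\,,\qquad
\xi=\frac1{\sqrt2}\begin{pmatrix}\sqrt{1+s}\;\eta\\ i\sqrt{1-s}\;\sigma_r\eta\end{pmatrix}.
\end{equation}
Here $c_0^*>0$, and $\eta$ is a normalized constant function on $S^2$ with values in $\C^2\otimes\C^{2I+1}$ and total spin $F$.

Let $H_{\mu,U}$ be the extension \eqref{E:BC}. For $F=I-\frac12$ there is no parameter $U$, and $H_{\mu,U}$ means the closure. Let $h$ be the closure of $H_{\cE_F}$ with $m=0$ and $\mu=\varsigma$, and let $h_U$ be its extension \eqref{E:BC}. This operator describes $H_{\mu,U}$ at distances of order $|\mu|$. We call $(\nu,U)$ \emph{non-resonant} if $\ker h_U=\{0\}$.

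\begin{theorem}\label{T:FB}
Let $(\nu,U)$ be non-resonant, and let $J\subset(-m,E_*)$ be a compact interval with $ms$ in its interior. For small $|\mu|$, the spectrum of $H_{\mu,U}$ in $J$ consists of one simple eigenvalue $E_F(\mu)$, and
\begin{equation}\label{E:FB}
E_F(\mu)=ms-\frac{4m^2\nu^3}{3s(2s-1)}\Big(F(F+1)-I(I+1)-\frac34\Big)\mu+o(\mu)\,.
\end{equation}
\end{theorem}

For $I=\frac12$ and the physical parametrization, the leading term of $E_1-E_0$ is Fermi's value $\frac43gZ^3\alpha_f^4m^2/m_p$ multiplied by Breit's factor $1/(s(2s-1))$.

\begin{proof}
\textbf{Step 1.} We show that an eigenvalue exists. The free Dirac operator has no spectrum in $(-m,m)$. Applying this to $\chi(r/R)u$ gives, for $E\in J$, $|\mu|\le1\le R$ and $u\in\Dom(H_{\mu,U})$,
\begin{equation}\label{E:inf}
\|\chi(r/R)u\|\le C\big(\|(H_{\mu,U}-E)u\|+R^{-1}\|u\|\big)\,.
\end{equation}
By the first bound in \eqref{E:B1} and Rellich's theorem, sets bounded in the graph norm are precompact in $L^2(0,2R)$. Hence there is no singular Weyl sequence at any $E\in J$, and the spectrum in $J$ is discrete. Moreover
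\[
\|(H_{\mu,U}-ms)\chi(r/|\mu|)u_0\|\le C|\mu|^{s-1/2}\to0\,,
\]
so $J$ contains an eigenvalue when $|\mu|$ is small.

\textbf{Step 2.} We next study the eigenvalue equation at intermediate distances. It reads
\[
ru'=\Big(\cK-\frac\mu rT+ir\Gamma(E-m\beta)\Big)u\,,\qquad \cK=k+i\nu\Gamma\,.
\]
Since $\cK^2=k^2-\nu^2\ge s^2$, the matrix $\cK$ is diagonalizable, with real eigenvalues of modulus at least $s$. Choose a Hilbert norm $|\cdot|_*$ for which $\cK$ is self-adjoint, and split $u=u_++u_-$ according to the sign of $\cK$. For $E\in J$ and $R|\mu|\le r\le1/R$,
\[
\pm\tfrac r2\big(|u_\pm|_*^2\big)'\ge s|u_\pm|_*^2-CR^{-1}|u|_*^2\,.
\]
Fix $s'\in(\frac12,s)$, and then fix $R$ with $2C/R\le s-s'$. On this interval we obtain three facts:
\begin{itemize}
\item[a.] $|u_+|_*^2-|u_-|_*^2$ is nondecreasing;
\item[b.] $r^{-s'}|u_+|_*$ is nondecreasing where $|u_+|_*\ge|u_-|_*$;
\item[c.] $r^{s'}|u_-|_*$ is nonincreasing where $|u_+|_*\le|u_-|_*$.
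\end{itemize}
The same holds on $[R,\infty)$ for solutions of the differential equation $hv=0$.

\textbf{Step 3.} Let $\mu_n\to0$, and let $u_n$ be normalized eigenfunctions of $H_{\mu_n,U}$ with eigenvalues $E_n\in J$. We pass to subsequences freely. Let $v_n$ be a multiple of $u_n(|\mu_n|\,\cdot)$ with norm one in $L^2(0,2)$. It solves $hv_n=|\mu_n|(E_n-m\beta)v_n$, and $(1-\chi)v_n$ is bounded in the graph norm of $h_U$.

By the differential equation, $v_n$ converges locally uniformly on $(0,\infty)$ to a solution of $hv=0$. By \eqref{E:B1}, the convergence also holds in $L^2(0,2)$. Hence $v\neq0$ and $(1-\chi)v\in\Dom(h_U)$. By non-resonance, $v$ is not square integrable at infinity. In view of c, there is then an $r_*\ge R$ with $|v_+(r_*)|_*>|v_-(r_*)|_*$.

For large $n$ the same inequality holds for $u_n$ at $r_n=r_*|\mu_n|$. The values $u_n(1/R)$ are bounded, because $\|u_n\|=1$. Facts a and b, together with the convergence of $v_n$, now give
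\begin{equation}\label{E:un}
|u_n(r)|\le Cr^{s'}\quad\text{on }[r_n,1/R]\,,\qquad
\int_0^{r_n}|u_n|^2\,dr\le Cr_n|u_n(r_n)|^2\to0\,.
\end{equation}
By \eqref{E:un}, \eqref{E:inf} and the differential equation, $u_n$ converges locally uniformly and in $L^2$ to a normalized eigenfunction of $H_0^*=\overline H_0$ with eigenvalue in $J$. Thus $E_n\to ms$ and, after a change of phase, $u_n\to u_0$. Two orthogonal sequences cannot both have this property. So for small $|\mu|$ the eigenvalue in $J$ is unique and simple.

\textbf{Step 4.} By \eqref{E:polar}, $H-H_0=-i\mu r^{-2}\Gamma T$. Integration by parts on $(r_n,\infty)$ yields
\[
(E_n-ms)\int_{r_n}^\infty\langle u_0,u_n\rangle\,dr
=\mu_n\int_{r_n}^\infty\frac{\langle u_0,-i\Gamma Tu_n\rangle}{r^2}\,dr+O\big(|\mu_n|^{s+s'}\big)\,.
\]
Since $s+s'>1$, dominated convergence based on \eqref{E:un} shows that
\[
\frac{E_n-ms}{\mu_n}\to\langle\xi,-i\Gamma T\xi\rangle\int_0^\infty\frac{|u_0|^2}{r^2}\,dr
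=-\nu\langle\eta,T\eta\rangle\,\frac{2m^2\nu^2}{s(2s-1)}\,.
\]
The average of $T$ over $S^2$ is $\frac23\sigma\cdot\bI$, and $\sigma\cdot\bI=F(F+1)-I(I+1)-\frac34$ on $\eta$. The limit does not depend on the subsequence, and \eqref{E:FB} follows.
\end{proof}

It remains to discuss the hypothesis. We call $\nu$ \emph{exceptional} if $\ker h\ne\{0\}$. For $F=I-\frac12$, non-resonance means precisely that $\nu$ is not exceptional.

\begin{proposition}\label{P:gen}
There are at most countably many exceptional $\nu$. If $F=I+\frac12$ and $\nu$ is not exceptional, there is a $U_0\in\mathrm U(2)$ such that $(\nu,U)$ is non-resonant whenever $\det(U-U_0)\neq0$.
\end{proposition}

\begin{proof}
Let $u\in\ker h$. Then $d(0)=0$, so $d(r)=O(r^{1/4})$ by \eqref{E:d} and \eqref{E:L1}. With \eqref{E:B1} this gives $u\in L^2(dr/r)$. If $u$ and $\tilde u$ are such functions for $\nu\neq\tilde\nu$, then
\[
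r\,\langle u,\Gamma\tilde u\rangle'=i(\tilde\nu-\nu)\langle u,\tilde u\rangle\,.
\]
The product $|u||\tilde u|$ tends to zero along sequences $r\to0$ and $r\to\infty$. So $u$ and $\tilde u$ are orthogonal in $L^2(dr/r)$, and separability gives the first claim.

If $\ker h=\{0\}$, then $b$ is injective on $\ker h^*$. By \eqref{E:Green}, $|b_+u|=|b_-u|$ there. Hence there is a unitary $U_0$ with $b_-u=U_0b_+u$ on $\ker h^*$. An element of $\ker h_U$ then satisfies $(U-U_0)b_+u=0$, which proves the second claim.
\end{proof}

For spin $\frac12$ we can exclude exceptional values in an explicit range.

\begin{proposition}\label{P:hyd}
Let $I=\frac12$, with either sign of $\mu$. For $F=0$, no $\nu\in(0,\frac{\sqrt3}2)$ is exceptional. For $F=1$, no $\nu\in(0,\frac25]$ is exceptional.
\end{proposition}

\begin{proof}
The operator $h$ commutes with $\rho_1$. Allowing both signs of $\nu$, we may assume that $\rho_1=1$. Let a dot denote $r\,d/dr$, and let $t=\varsigma/r$. The equation $hu=0$ is
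\begin{equation}\label{E:zero}
\dot u=\big((k+T)-(1+t)T+i\nu\sigma_r\big)u\,.
\end{equation}
In the variable $x=1/r$ it becomes $du/dx=\big(\varsigma T-x^{-1}(k+i\nu\sigma_r)\big)u$. The eigenvalues $\pm1$ of $T$ are simple, and the compression of $k+i\nu\sigma_r$ to $\ker T$ is $i\nu\sigma_r$. A substitution $u=(1+S/x)\tilde u$, with constant $S$, therefore makes the system diagonal up to $O(x^{-2})$.

By Levinson's theorem \cite[Theorem 1.3.1]{Ea}, there is a basis of solutions asymptotic to those of the diagonal system. One of them grows exponentially as $r\to0$. For $F=1$, two are bounded and have linearly independent boundary values. The last one is
\begin{equation}\label{E:dec}
u=r^{\varsigma}e^{-1/r}(v+o(1))\,,\qquad Tv=-\varsigma v\neq0\,.
\end{equation}
Only multiples of \eqref{E:dec} can lie in $\ker h$. We show that this solution is not square integrable at infinity.

Let $F=0$, so that $k+T=0$. The components $p,q$ of $u$ with $T=1$ and $T=-1$ satisfy
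\[
\dot p=-(1+t)p+i\nu q\,,\qquad \dot q=(1+t)q+i\nu p\,.
\]
Eliminating $p$ gives $-\ddot q+(t^2+t+s^2)q=0$. If $u$ were square integrable, an integration by parts would give
\[
\int_0^\infty\big(|\dot q+tq|^2+s^2|q|^2\big)\frac{dr}r=0\,.
\]
Then $q=0$, and also $p=0$ because $\nu\ne0$. This is a contradiction.

Let $F=1$. Order the components $u_1,\dots,u_4$ by $(\sigma_r,2I_r)=(1,1)$, $(-1,1)$, $(1,-1)$, $(-1,-1)$. By Lemma~\ref{L:hel}, $T$ exchanges $u_2$ and $u_3$, while $k+T$ couples $u_1$ with $u_2$ and $u_3$ with $u_4$. By a choice of phases, these two couplings are numbers $f_1,f_2\ge0$. The electron angular momentum is $\frac12$ or $\frac32$, so $k$ has the eigenvalues $\pm1,\pm2$. From $\operatorname{tr}k^2=10$ and $\det k=4$ we get $f_1=f_2=\sqrt2$.

Equation \eqref{E:zero} is then invariant under $(u_1,u_2,u_3,u_4)\mapsto-\varsigma(\bar u_4,\bar u_3,\bar u_2,\bar u_1)$. If we normalize $v_2=1$, the solution \eqref{E:dec} is invariant as well. Hence $p=u_1$ and $q=u_2$ never vanish together, and
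\begin{equation}\label{E:pq}
\dot p=\sqrt2\,q+i\nu p\,,\qquad \dot q=\sqrt2\,p+\lambda\bar q-i\nu q\,,\qquad \lambda=\varsigma+\frac1r>-1\,.
\end{equation}
Integrating the first equation from $0$ gives $p=\sqrt2\,rq\,(1+o(1))$ as $r\to0$. Put $c=\lambda^2/4$. The two functions
\[
X=\re q^2-c|p|^2\,,\qquad Y=\re(\bar pq)
\]
are therefore positive for small $r$.

We claim that $X>0$ as long as $\lambda\ge2$. In this range $c\ge1$ and $\dot c<0$. At a first zero of $X$ we would have $q\neq0$ and $\gamma:=c|p|^2/|q|^2=\re q^2/|q|^2\in[0,1]$. Then
\[
|p|^2|q-c\bar q|^2=\gamma\,(c+c^{-1}-2\gamma)|q|^4\le c|q|^4\,,
\]
because $c(1-\gamma)-\gamma/c+2\gamma^2\ge1-2\gamma+2\gamma^2>0$. By \eqref{E:pq},
\[
\tfrac12\dot X\ge\lambda|q|^2+\nu\im q^2+\sqrt2\re\big(p(q-c\bar q)\big)
\ge\Big(\lambda-\frac25-\frac\lambda{\sqrt2}\Big)|q|^2>0\,.
\]
This is impossible at a first zero, and the claim follows.

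Next we show that $Y>0$ everywhere. We have
\[
\dot Y=\sqrt2\,(|p|^2+|q|^2)+2\nu\im(\bar pq)+\lambda\re(pq)\,.
\]
If $|\lambda|\le2$, this is at least $(\sqrt2-\frac75)(|p|^2+|q|^2)>0$. If $\lambda\ge2$ and $Y=0$, then $q\ne0$ and $p=iyq$ with $y$ real. Put $\gamma=cy^2$. Since $X>0$, we have $\gamma<\re q^2/|q|^2\le1$, and so
\[
\lambda|\re(pq)|=2\sqrt\gamma\,|\im q^2|\le2\sqrt{\gamma(1-\gamma^2)}\,|q|^2\le\tfrac54|q|^2\,.
\]
It follows that $\dot Y\ge\big(\sqrt2\,y^2-\frac45|y|+\sqrt2-\frac54\big)|q|^2$. This is positive, since the quadratic has negative discriminant. Thus $Y$ has no first zero.

Finally, $r(|p|^2)'=2\sqrt2\,Y>0$. So $|p|$ increases, and $u$ is not square integrable.
\end{proof}

\section{Comments and open questions}\label{S:C}

\textbf{1.} Theorem~\ref{T:fix} has a simple interpretation. The function $W$ vanishes where $\mu\sin^2\theta/r=j$. For $\mu j>0$ this set is a surface of magnetic field lines, which leave the origin at one pole and return at the other after a finite length. The open channels are the lowest Landau level states travelling along these lines. For $\mu j<0$ the set is empty.

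\textbf{2.} Zero modes of $h$ do occur at the edge of our range. For $I=\frac12$, $F=0$, $\mu<0$ and $\nu=0$, the pair $p=r^{-1}e^{-1/r}$, $q=0$ solves \eqref{E:zero} and is square integrable. We therefore do not expect the remainder in \eqref{E:FB} to be uniform as $\nu\to0$. Our proof gives no numerical bound on it. We also do not know whether exceptional values exist in $(0,\frac{\sqrt3}2)$ for some $I$.

\textbf{3.} It is natural to ask which boundary conditions \eqref{E:BC} are obtained from a nucleus of radius $\varepsilon$, as $\varepsilon\to0$ with $\mu$ fixed. The factors $|t|^{\pm i\nu}$ in \eqref{E:dw} suggest that for $\nu\neq0$ there is no limit, and that $U$ depends periodically on $\ln\varepsilon$. We have not proved this.

\textbf{4.} Theorem~\ref{T:anom} concerns nuclei with spin. For a fixed dipole and $a\ne0$, the matrix $N$ in \eqref{E:M} has the eigenvalues $2\cos\theta\pm i\sin\theta$, which are imaginary on the equator. The essential self-adjointness of $H_a$ in this case remains open.

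\end{document}
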